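\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Determination of nonlinearity from boundary gradient]{On determination of nonlinearity from boundary gradient of a single solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-\Delta u=f(u)$ in $\Omega$ and $u=0$ on $\partial\Omega$. The inverse problem of magnetohydrodynamics asks whether $\partial_\nu u$ determines $f$. This fails on a disk, and Beretta and Vogelius proved it for analytic $f$ on domains with a corner, while the case of general smooth domains has remained open. We show that uniqueness fails on a dense set of smooth simply connected planar domains, even for entire nonlinearities which are positive, increasing and convex on $[0,\infty)$. On the other hand, we prove that an analytic $f$ is determined by nonvanishing data on any $C^{2,\alpha}$ boundary arc which is not analytic. In every dimension we also construct convex domains, other than balls, on which the torsion function has the same boundary gradient as the positive solution for a quadratic $f$.
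\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivations}
Let $\Omega\subset\R^n$ be a bounded domain with outer unit normal $\nu$, and let $u$ solve
\begin{equation}\label{main}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We ask whether $f$ can be recovered from the single function $\partial_\nu u$ on $\partial\Omega$.

The first motivation comes from plasma physics. For $n=2$, \eqref{main} is the Grad--Shafranov equation in the cylindrical approximation. The domain is the cross-section of the plasma, $f(u)$ is the current density, and $\partial_\nu u$ is the poloidal magnetic field at the edge. Thus the question is whether external magnetic measurements determine the current profile; see \cite{BBF}. The second motivation is the rigidity of overdetermined problems. Two solutions with the same Cauchy data form such a problem, whose link with the Schiffer and Pompeiu problems was pointed out in \cite{Vo}.

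On a ball, radial solutions have constant normal derivative, so $f$ is far from being determined. Beretta and Vogelius \cite{BV1,BV3} proved that an analytic $f$ is determined when a planar domain has a proper corner, apart from some exceptional cases; see also \cite{BV2}. Smooth boundaries have proved harder. Beretta and Vessella \cite{BVe} set out to bridge the gap between the disk and the corner, and obtained uniqueness for a special class of smooth domains. To the best of our knowledge, the following has remained open.

\begin{question}\label{q1}
Does $\partial_\nu u$ determine an analytic $f$ on every smooth convex domain other than a ball? If not, how large are the sets of smooth domains on which uniqueness holds, and on which it fails?
\end{question}

Much of the work on smooth domains concerns affine $f$. For convex planar domains other than disks, with not too degenerate curvature, Vogelius \cite{Vo} proved that only finitely many affine $f$ with $f(u)\ge0$ fit given data. Without the sign condition he proved finiteness for domains far enough from a disk. Further partial results are in \cite{Da,BD}. The next question is the one studied in \cite{Da}.

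\begin{question}\label{q2}
If no sign condition is imposed, does $\partial_\nu u$ determine an affine $f$ on a smooth planar domain other than a disk?
\end{question}

On the negative side, Demidov and Savelyev \cite{DS} found very different profiles whose data agree within a small tolerance, and \cite{BBF} reports non-uniqueness results of Demidov for doublet-type configurations. We know of no earlier example with exactly equal nonvanishing data on a convex domain other than a ball.

\subsection{Our Results}
We answer Question \ref{q1} for simply connected planar domains, answer its first part in every dimension, and answer Question \ref{q2} negatively.

Our starting point is an idea of Li and Yao \cite{LY}. They showed that on $\{r<1+t\zeta(\sigma)\}$, the first order term of the boundary gradient of the torsion function is a multiple of the nonlocal expression $\zeta-\partial_\nu T\zeta$, where $T$ is the harmonic extension. They then chose the Fourier modes of $\zeta$ to produce counterexamples. We apply such an expansion to two equations at once, with $f_1=1$ and $f_2=1+\tau g$. To leading order, the effect of $\zeta$ on the difference of the two boundary gradients is given, on spherical harmonics of degree $k$, by the multiplier
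\[
M_k=g(0)+\frac1n\int_0^1 g'\Big(\frac{1-r^2}{2n}\Big)r^{2k+n-1}\,dr .
\]
By choosing $g$ we can make the nonlocal term cancel the local one on a prescribed mode, and the domain can then be deformed along that mode. In the plane, replacing the torsion function by a concentrated solution of Liouville's equation makes the same mechanism work for deformations of any size. We prove the following.

\begin{enumerate}
\item Every smooth simply connected planar domain is a limit, in any $C^k$, of analytic domains on which two different entire nonlinearities have positive solutions with the same normal derivative (Theorem \ref{dense}).
\item In the plane, nonvanishing data on a $C^{2,\alpha}$ arc which is not analytic determine an analytic $f$ (Theorem \ref{unique}).
\item For every $n\ge2$ there are analytic convex domains, not balls, on which the torsion function has the same normal derivative as the positive solution for a quadratic $f$ (Theorem \ref{quadratic}). For $n=2$ and without sign conditions, $f$ can be affine (Theorem \ref{affine}).
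\end{enumerate}

So in the plane uniqueness can fail only for analytic boundaries, but it does fail on a dense set. In particular, no open condition on a smooth simply connected domain guarantees uniqueness. What we leave unsettled is listed in Section 6.

\section{Pairs of solutions near a ball}

Let $B_1\subset\R^n$ be the unit ball and $d=1-|x|^2$. We say that a function \emph{vanishes to order $j$} if its derivatives of order less than $j$ have zero trace on $\partial B_1$. We use the following facts, each with the corresponding norm estimate. Here $1<q<\infty$.
\begin{enumerate}[(A)]
\item If $h\in W^{k,q}$ is harmonic, then $d^jh\in W^{k+j,q}$ for all $j\geq 0$.
\item If $V\in W^{k+1,q}$ vanishes to order $j\ge1$, then $V/d\in W^{k,q}$ vanishes to order $j-1$.
\item If $k>n/2$, $V\in H^{k+1}\cap H^1_0$ and $h\in H^k$ is harmonic, then $Vh\in H^{k+1}$.
\end{enumerate}
Fact (A) follows from interior estimates, (B) is Hardy's inequality, and (C) follows from these because $\nabla(Vh)=h\nabla V+(V/d)(d\nabla h)$.

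Analyticity of boundaries will be obtained by the parameter trick of Angenent \cite{An}, through the next lemma.

\begin{lemma}\label{analytic}
Let $E,E'$ be Banach spaces, let $\mathcal F:\R^N\times E\to E'$ be analytic near $(0,0)$, and assume that $L=\partial_y\mathcal F(0,0)$ is bounded below. If $y(t)$ is continuous, $y(0)=0$ and $\mathcal F(t,y(t))=0$, then $y$ is analytic near $0$.
\end{lemma}

\begin{proof}
Write the equation as $Ly=\mathcal R(t,y)$, where $\mathcal R$ and $\partial_y\mathcal R$ vanish at $(0,0)$. The lower bound shows that small solutions are unique and that $y(t)=O(|t|)$. Suppose $y=y_1+\dots+y_{j-1}+O(|t|^j)$, with $y_i$ a homogeneous polynomial of degree $i$. Then
\[
Ly(t)=\mathcal R(t,y_1+\dots+y_{j-1})+O(|t|^{j+1}).
\]
As $L$ has closed range, the part of degree $j$ on the right equals $Ly_j$ for some $y_j$, and $y=y_1+\dots+y_j+O(|t|^{j+1})$. This is the recursion of the analytic implicit function theorem, and Cauchy's majorant method, which uses only the bound $\|y_j\|\le C\|Ly_j\|$, shows that $\sum y_j$ converges near $0$. The sum is a small solution, so it equals $y$.
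\end{proof}

Fix an integer $m>n/2+2$. For small $\zeta\in H^{m+1/2}(\partial B_1)$, the map $\Phi(x)=(1+T\zeta(x))x$ is a diffeomorphism from $B_1$ onto
\[
\Omega_\zeta=\{(r,\sigma):r<1+\zeta(\sigma)\}.
\]
Let $\Delta_\zeta$ and $U_\zeta\in H^{m+1}$ be the pull-backs of the Laplacian and of the torsion function of $\Omega_\zeta$. They depend analytically on $\zeta$. We have $U_0=d/(2n)$, and by the proof of \cite[Lemma 2.1]{LY}, the derivative $\dot U$ of $U_\zeta$ at $0$ in the direction $\zeta$ satisfies
\begin{equation}\label{LYformula}
\dot U-\eta\cdot\nabla U_0=\frac1nT\zeta,\qquad \eta=x\,T\zeta .
\end{equation}
For a polynomial $g$ and $\tau\in\R$, define
\[
\mathcal G(\zeta,W)=\Delta_\zeta W+g(U_\zeta+\tau W),\qquad W\in H^{m+2}\cap H^2_0(B_1).
\]
If $\mathcal G(\zeta,W)=0$, then $(U_\zeta+\tau W)\circ\Phi^{-1}$ solves \eqref{main} in $\Omega_\zeta$ with $f=1+\tau g$, and it has the same normal derivative as the torsion function. We give $W$ one more derivative than $\Phi$ in order to avoid a loss of derivatives. A related device is used in \cite{FMW}.

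\begin{lemma}\label{key}
The map $\mathcal G$ is analytic with values in $H^m$, jointly in $\zeta$, $W$, $\tau$ and the coefficients of $g$. Suppose that $g(0)\ne0$ and $\mathcal G(0,W_0)=0$ with $W_0$ radial. Write $g'$ for $g'(U_0+\tau W_0)$, and assume that $\Delta+\tau g'$ has trivial Dirichlet kernel. For spherical harmonics $Y$ of degree $k$, let $e_k(r)Y$ be the solution of $(\Delta+\tau g')v=0$ with boundary value $Y$, and put
\begin{equation}\label{mult}
M_k=g(0)+\frac1n\int_0^1g'\,e_k(r)\,r^{k+n-1}\,dr .
\end{equation}
Then $L=D\mathcal G(0,W_0)$ is Fredholm of index zero, and
\begin{equation}\label{test}
\int_{B_1}L(\zeta,\dot W)\,e_kY=M_k\int_{\partial B_1}\zeta Y .
\end{equation}
The map $(\zeta,\dot W)\mapsto\zeta$ identifies $\ker L$ with the span of the spherical harmonics for which $M_k=0$.
\end{lemma}

\begin{proof}
The expression $\Delta_\zeta W$ is a combination of the terms $\partial_{ij}W$ and $\partial_{ij}\Phi\,\partial_lW$, with coefficients rational in $D\Phi\in H^m$. The entries of $D^2\Phi$ are combinations, with polynomial coefficients, of harmonic functions in $H^{m-1}$. Since $\nabla W=0$ on $\partial B_1$, (C) shows that $\partial_{ij}\Phi\,\partial_lW$ is a bounded bilinear function of $(\zeta,W)$ with values in the algebra $H^m$. Hence $\mathcal G$ is analytic.

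Put $Z=\dot W-\eta\cdot\nabla W_0$, which lies in $H^{m+2}\cap H_0^1$ by (C). The derivative of $\Delta_\zeta W_0$ is $\eta\cdot\nabla\Delta W_0-\Delta(\eta\cdot\nabla W_0)$. Thus \eqref{LYformula} gives
\[
L(\zeta,\dot W)=(\Delta+\tau g')Z+\frac1n g'\,T\zeta,\qquad
\partial_rZ|_{\partial B_1}=-W_0''(1)\zeta=g(0)\zeta .
\]
By the second identity, $(\zeta,\dot W)\mapsto Z$ is an isomorphism onto $H^{m+2}\cap H^1_0$. In the variable $Z$, the operator $L$ is a compact perturbation of $\Delta$, since $T\zeta\in H^{m+1}$. Green's formula gives \eqref{test}.

On $\ker L$, the function $Z$ is determined by $\zeta$, and by \eqref{test} $\zeta$ contains only degrees with $M_k=0$. Conversely, for such a $\zeta$ solve $(\Delta+\tau g')Z=-g'T\zeta/n$ with zero boundary values. Green's formula gives $\partial_rZ=g(0)\zeta$, so we obtain an element of $\ker L$.
\end{proof}

We call a function or domain \emph{axially symmetric} if it is invariant under $O(n-1)\times O(1)$. Up to a factor, there is one axially symmetric spherical harmonic $Y_k$ of each even degree $k$, and there is none of odd degree.

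\begin{proposition}\label{bif}
Let $\tau=\tau_0$, and let $(g_b,W_b)$ be an analytic family, with $b$ near $b_0\in\R$, satisfying the hypotheses of Lemma \ref{key}. Let $\ell\ge2$ be even. Assume that $M_\ell$ has a simple zero at $b_0$, and that $M_k(b_0)\ne0$ for all even $k\ne\ell$. Then for each small $t\neq0$, and each $\tau$ close enough to $\tau_0$ depending on $t$, the equation $\mathcal G=0$ with $g=g_b$ has an axially symmetric solution with
\[
\zeta=tY_\ell+O(t^2),\qquad W=W_{b_0}+O(t),\qquad b=b_0+O(t).
\]
The domain $\Omega_\zeta$ is analytic and strictly convex, and it is not a ball.
\end{proposition}

\begin{proof}
We follow the argument of Crandall and Rabinowitz \cite{CR} in the axially symmetric class. Write $L_b$ for $L$. In this class, $\ker L_{b_0}$ is spanned by an element $z_0$ with first component $Y_\ell$, and the range of $L_{b_0}$ is the annihilator of $e_\ell Y_\ell$. Substitute
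\[
(\zeta,W)=(0,W_b)+t(z_0+z),
\]
where the first component of $z$ is orthogonal to $Y_\ell$. For $\tau=\tau_0$, the map $t^{-1}\mathcal G$ extends analytically to $t=0$, where it equals $L_b(z_0+z)$. Differentiating \eqref{test} in $b$ shows that $\partial_bL_bz_0|_{b=b_0}$ is not in the range of $L_{b_0}$. So the derivative in $(z,b)$ is invertible at $(0,b_0)$. The implicit function theorem gives a solution for small $t$, at which this derivative is still invertible. For fixed $t\ne0$, a second application of the theorem lets $\tau$ vary.

The domain is strictly convex because $\zeta$ is small in $C^2$. It is not a ball because it is centrally symmetric and $\zeta$ is not constant.

For analyticity we drop the symmetry restriction. Let $\Pi$ project $\zeta$ onto the finitely many degrees with $M_k(b_0)=0$. The operator $(L_{b_0},\Pi)$ is bounded below, and hence so is $(D\mathcal G,\Pi)$ at our solution. For a skew-symmetric matrix $\omega$, the pair $(\zeta,W)\circ e^\omega$ solves $\mathcal G=0$ and depends continuously on $\omega$. Moreover, $\Pi(\zeta\circ e^\omega)=(\Pi\zeta)\circ e^\omega$ is analytic in $\omega$. By Lemma \ref{analytic}, $\zeta\circ e^\omega$ is analytic in $\omega$. Evaluating at points shows that $\zeta$ is analytic.
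\end{proof}

\section{Counterexamples near a ball}

\begin{theorem}\label{quadratic}
Let $n\ge2$ and let $\ell\ge2$ be even. For each small $t\ne0$ there are an analytic strictly convex domain $\Omega_\zeta$ with $\zeta=tY_\ell+O(t^2)$, not a ball, and a strictly concave quadratic polynomial $f$, as close to $1$ as we wish, with the following property. Problem \eqref{main} has exactly one positive solution $u$, $f(u)>0$ in $\overline{\Omega_\zeta}$, and $\partial_\nu u$ coincides on $\partial\Omega_\zeta$ with the normal derivative of the torsion function.
\end{theorem}

\begin{proof}
Take $\tau_0=0$, so that $e_k=r^k$. With $s=1-2nu$, set
\[
g_b(u)=\frac18\Big(n(2b+n-2)-2(n+2)(2b+n)s+(n+4)(2b+n+2)s^2\Big).
\]
Then $g_b(0)=1$. Since $s=r^2$ when $u=U_0$, we also have $\int_{B_1}g_b(U_0)=0$. So the radial Dirichlet solution of $-\Delta W_b=g_b(U_0)$ lies in $H_0^2$. By \eqref{mult},
\[
M_k=1+\frac{(n+2)(2b+n)}{2(2k+n)}-\frac{(n+4)(2b+n+2)}{2(2k+n+2)}
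=\frac{4(k-1)(k-b)}{(2k+n)(2k+n+2)} .
\]
Hence Proposition \ref{bif} applies with $b_0=\ell$. Choose $\tau<0$ small and let $f=1+\tau g_b$. The resulting solution has $f(u)>0$, so it is positive. Since $f$ is concave and $f(0)>0$, the quotient $f(u)/u$ is strictly decreasing on $(0,\infty)$. By \cite{BO}, this implies that the positive solution is unique.
\end{proof}

For example, when $n=\ell=2$ we have $g_2(u)=1-24u+96u^2$.

\begin{theorem}\label{affine}
There are an analytic strictly convex planar domain, not a disk, and a nonconstant affine $f$, such that a solution of \eqref{main} has the same normal derivative as the torsion function.
\end{theorem}

\begin{proof}
Let $J_k$ be the Bessel functions, $j_{k,i}$ their positive zeros, and $R_k=J_{k+1}/J_k$. For $b$ near $j_{2,1}$ take $\tau_0=1$ and
\[
g_b(u)=b^2u-\frac b2R_1(b),\qquad U_0+W_b=\frac{J_0(br)-J_0(b)}{2bJ_1(b)} .
\]
Then $W_b\in H^2_0$, and $\mathcal G(0,W_b)=0$ because $J_0(b)+J_2(b)=2J_1(b)/b$. For $b\ne j_{2,1}$ the hypotheses of Lemma \ref{key} hold, $e_k=J_k(br)/J_k(b)$, and
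\[
M_k=\frac b2\big(R_k(b)-R_1(b)\big).
\]
Recall that $R_k(b)=\sum_i2b/(j_{k,i}^2-b^2)$ and that $j_{k,i}$ increases to infinity with $k$. Hence, near $j_{2,1}$, the functions $R_k$ with $k\ge3$ are positive, decrease strictly with $k$, and tend to zero in $C^1$. At $j_{2,1}$ the function $R_1$ has a simple zero, $R_0$ is nonzero, and $R_2$ has a pole. So for large even $\ell$, $M_\ell$ has a simple zero $b_0\neq j_{2,1}$ near $j_{2,1}$, at which no other even multiplier vanishes. Now apply Proposition \ref{bif} with $\tau=1$.
\end{proof}

\section{Uniqueness when the boundary is not analytic}

From now on $n=2$, and $\D$ is the unit disk with complex coordinate $w$.

\begin{theorem}\label{unique}
Let $\Gamma$ be an open $C^{2,\alpha}$ boundary arc of a planar domain $\Omega$, where $0<\alpha<1$. Let $f_1,f_2$ be real-analytic on an open interval containing $0$. Suppose that $u_i\in C^2(\Omega\cup\Gamma)$ solve $-\Delta u_i=f_i(u_i)$ and that
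\[
u_1=u_2=0,\qquad \partial_\nu u_1=\partial_\nu u_2\ne0\qquad\text{at every point of }\Gamma .
\]
If $\Gamma$ is not real-analytic, then $f_1\equiv f_2$.
\end{theorem}

By Hopf's lemma, $\partial_\nu u\ne0$ is automatic for nontrivial solutions of \eqref{main} with $f(u)\ge0$. The principle that an overdetermined condition forces analyticity goes back to \cite{KN}, and to \cite{Wi} for the Pompeiu problem. The difficulty here is that $f_2-f_1$ may vanish at $0$ to any order $p$, and then the free boundary problem degenerates. We therefore use the spaces
\[
\cH^k_p=\{F:\ d^jF\in W^{k+j,q}(\D)\text{ for }0\le j\le p\},\qquad 1<q<2 .
\]
By Leibniz' rule and induction, $F\in\cH_p^k$ if and only if $d^{|\gamma|}\partial^\gamma F\in W^{k,q}$ for all $|\gamma|\le p$. Differentiation maps $\cH^{k+1}_p$ to $\cH_p^k$, and the inclusion $\cH_p^{k+1}\subset\cH_p^k$ is compact.

\begin{lemma}\label{spaces}
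\begin{enumerate}[(a)]
\item $\cH^2_p$ is a Banach algebra of continuous functions, on which composition with an analytic function is an analytic operation.
\item For $k\ge0$, $\Delta$ is an isomorphism from $\{F\in\cH_p^{k+2}:F|_{\partial\D}=0\}$ onto $\cH_p^k$.
\item For $k\ge2$, multiplication by $d^p$ is an isomorphism from $\cH_p^k$ onto the functions in $W^{k+p,q}$ which vanish to order $p$.
\item If $G\in\cH_p^2$ and $G(1)=0$, then $\|GF\|_{\cH^2_p}\le o(1)\|F\|_{\cH_p^2}$ as $\varepsilon\to0$, uniformly for $F$ supported in $\{|w-1|\le\varepsilon\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $W^{2,q}$ is an algebra, so is $\cH^2_p$. By the chain rule, complex-valued elements without zeros are invertible. Hence the holomorphic functional calculus applies.

(b) The Dirichlet solution $F$ lies in $W^{k+2,q}$. If $F\in\cH_j^{k+2}$ with $j<p$, then Leibniz' rule gives $\Delta(d^{j+1}F)\in W^{k+j+1,q}$. Thus $d^{j+1}F\in W^{k+j+3,q}$, and we conclude by induction.

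(c) For $|\gamma|<p$, the function $\partial^\gamma(d^pF)$ is $d$ times a continuous function. The converse follows from (B).

(d) By the Sobolev and H\"older inequalities,
\[
\|GF\|_{W^{2,q}}\le C\big(\|G\|_{L^\infty}+\|\nabla G\|_{L^2}+\|D^2G\|_{L^q}\big)\|F\|_{W^{2,q}},
\]
where the norms of $G$ are taken over the support of $F$. Apply this to the products of $d^{|\gamma|}\partial^\gamma G$ and $d^{|\gamma'|}\partial^{\gamma'}F$. The first factor vanishes at $1$ also when $\gamma\ne0$, because it is continuous and is $d$ times a $W^{1,q}$ function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose $(f_2-f_1)(s)=s^pb(s)$ with $p\ge0$ and $b(0)\ne0$. We show that $\Gamma$ is analytic near any $x_0\in\Gamma$.

\emph{Step 1: the system.} Take a small $C^{2,\alpha}$ Jordan subdomain of $\Omega$ whose boundary agrees with $\Gamma$ near $x_0$. Let $\varphi$ map $\D$ conformally onto it, with $\varphi(1)=x_0$. By the Kellogg--Warschawski theorem, the harmonic function $h=\log|\varphi'|^2$ lies in $C^{1,\alpha}(\overline\D)$. Then $|D^2h|\le Cd^{\alpha-1}$, so $h\in W^{2,q}$ for some $q\in(1,2)$. By (A), $h\in\cH_j^2$ for all $j$.

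The functions $U=u_1\circ\varphi$ and $W=(u_2-u_1)\circ\varphi$ satisfy
\[
\Delta U+e^hf_1(U)=0,\qquad \Delta W+e^h\big(U^pb(U)+c(U,W)W\big)=0,
\]
where $c(U,W)=\int_0^1f_2'(U+sW)\,ds$. In this step all regularity statements are local near $w=1$. By (a), (b) and the inclusion $\cH^4_j\subset\cH^2_{j+1}$, we have $U,W\in\cH_j^4$ for all $j$. By (B), $U/d\in\cH^3_j$.

Suppose $W/d^j\in\cH^2_j$ for some $j\le p$, which is true for $j=0$. Then $\Delta W\in d^j\cH_j^2$, so $W\in W^{j+4,q}$. Since its Cauchy data vanish, $W$ vanishes to order $j+2$. By (c), $W/d^j\in\cH_j^4$ and $W/d^{j+1}\in\cH^3_{j+1}$. By induction, $Z=W/d^p$ lies in $\cH_p^4$ and vanishes to order $2$. We arrive at
\begin{equation}\label{system}
\begin{gathered}
\Delta h=0,\qquad \Delta U+e^hf_1(U)=0,\\
d^{-p}\Delta(d^pZ)+e^h\big((U/d)^pb(U)+c(U,d^pZ)Z\big)=0 .
\end{gathered}
\end{equation}

\emph{Step 2: the linearization.} Let $E$ be the space of $(\dot h,\dot U,\dot Z)\in\cH_p^2\times\cH_p^4\times\cH_p^4$ such that $\dot U$ vanishes to order $1$ and $\dot Z$ to order $2$. Let $E_\varepsilon$ consist of its elements supported in $\{|w-1|\le\varepsilon\}$, and let $E'=\cH_p^0\times\cH_p^2\times\cH_p^2$. Consider $L_0:E\to E'$,
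\[
L_0(\dot h,\dot U,\dot Z)=\big(\Delta\dot h,\ \Delta\dot U+a\dot h,\ d^{-p}\Delta(d^p\dot Z)+\beta\dot h\big),
\]
with the constants $a=e^{h(1)}f_1(0)$ and $\beta=e^{h(1)}(-U_r(1)/2)^pb(0)\ne0$.

We claim that $L_0$ is bounded below. Denote its value by $(F_1,F_2,F_3)$. Write $\dot h=h_0+h_1$, where $h_0$ is harmonic and $h_1$ has zero trace. By (b), $h_1$ is controlled by $F_1$. Let $V\in W^{p+4,q}$ be the Dirichlet solution of $\Delta V=d^p(F_3-\beta h_1)$. Then $\Delta(V-d^p\dot Z)=\beta d^ph_0$. Testing with $r^{|l|}e^{-il\theta}$ gives, for the Fourier coefficients on $\partial\D$,
\[
\widehat{V_r}(l)=\beta\,\widehat{h_0}(l)\int_0^1(1-r^2)^pr^{2|l|+1}dr
=\frac{\beta\,p!\ \widehat{h_0}(l)}{2(|l|+1)\cdots(|l|+p+1)} .
\]
Therefore
\[
h_0=\frac{2}{\beta\,p!}\,(r\partial_r+1)\cdots(r\partial_r+p+1)\,T(V_r).
\]
As $T(V_r)$ is controlled in $W^{p+3,q}$, this controls $h_0$ in $W^{2,q}$, and so in $\cH_p^2$ by (A). Now (b) controls $\dot U$, and the Dirichlet estimate together with (c) controls $\dot Z$. The claim follows.

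The linearization of \eqref{system} differs from $L_0$ by terms of two kinds. Those of the first kind are $G\dot h$ with $G\in\cH^2_p$ and $G(1)=0$. They have norm $o(1)$ on $E_\varepsilon$ by (d). The others are $G\dot U$, $G\dot U/d$ and $G\dot Z$ with $G\in\cH_p^2$. These are compact, so they too have norm $o(1)$ on $E_\varepsilon$, because a bounded sequence in $E$ whose supports shrink to a point tends weakly to zero. Hence we can fix $\varepsilon$ so that the linearization is bounded below on $E_\varepsilon$.

\emph{Step 3: analyticity.} We localize the parameter trick as in \cite{EPS}. Let $\chi$ be a smooth real function supported in $\{|w-1|<\varepsilon\}$ with $\chi(1)=1$, and put $\Theta_t(w)=e^{it\chi(w)}w$. For small $t$ this is a diffeomorphism of $\overline\D$ which preserves $d$. Let $\mathbf x=(h,U,Z)$. Then $\mathbf x\circ\Theta_t$ solves \eqref{system} with $\Delta$ replaced by its pull-back under $\Theta_t$, whose coefficients are smooth and depend analytically on $t$.

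Let $\mathcal F(t,y)$ be the left side of this modified system at $\mathbf x+y$, extended by zero outside $\{|w-1|\le\varepsilon\}$. By (a) and (c), $\mathcal F:\R\times E_\varepsilon\to E'$ is analytic near $(0,0)$. The curve $y(t)=\mathbf x\circ\Theta_t-\mathbf x$ is continuous in $E_\varepsilon$, so it is analytic by Lemma \ref{analytic}. Evaluating at $w=1$, we see that $h(e^{it})$ is analytic near $t=0$. By reflection, $h$ extends harmonically across $\partial\D$ near $1$. Thus $\varphi$ extends holomorphically with $\varphi'(1)\ne0$, and $\Gamma$ is analytic near $x_0$.
\end{proof}

\section{Counterexamples near an arbitrary planar domain}

\begin{theorem}\label{dense}
Let $\Omega_*\subset\R^2$ be a bounded simply connected $C^\infty$ domain, and let $k\in\mathbb N$ and $\varepsilon>0$. There are a domain $\Omega$, not a disk, whose boundary is analytic and $\varepsilon$-close to $\partial\Omega_*$ in $C^k$, a number $\lambda>0$, and a real polynomial $P$ with $P(1)\ne0$, such that the following holds. The functions
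\[
f_1(u)=2\lambda e^{4u},\qquad f_2(u)=2\lambda e^{4u}+P(e^{-2u})
\]
are positive, increasing and convex on $[0,\infty)$, and the corresponding problems \eqref{main} have positive solutions $u_1,u_2$ with $\partial_\nu u_1=\partial_\nu u_2$ on $\partial\Omega$.
\end{theorem}

We shall find $\Omega$ as a critical point of the difference of the two energies. We first parametrize the solutions for $f_1$ by Liouville's formula, as in \cite{We}.

Fix an integer $m\ge k+4$ and put $s=m-1/2$. Let $X^t$ be the space of holomorphic functions $A=\sum a_lw^l$ with $\sum(1+l)^{2t}|a_l|^2<\infty$, regarded as a real Hilbert space, and let $X_0^t=\{A\in X^t:a_1=0\}$. Thus $X^s$ consists of the holomorphic functions in $H^m(\D)$. For $A\in X^s_0$ and small real $\lambda$, put
\[
K=\sum_{l\ne1}\kappa_lw^l,\qquad \kappa_l=\frac{a_l}{l-1},\qquad\text{so that}\qquad wK'-K=A .
\]
Let $Q\in X^{s+1}$ satisfy $\Re Q=\log(1+\lambda|K|^2)$ on $\partial\D$ and $Q(0)\in\R$. Define
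\[
\varphi(w)=\int_0^wAe^{-Q},\qquad \rho=(|w|^2+\lambda|K|^2)e^{-\Re Q}.
\]
Then $\rho\in H^{m+1}(\D)$ and $\rho=1$ on $\partial\D$.

A dot will denote the derivative in a direction $\dot A$. We have
\[
\Re\dot Q=\frac{2\lambda\Re(\overline K\dot K)}{1+\lambda|K|^2}\quad\text{on }\partial\D,\qquad \dot\varphi'=e^{-Q}(\dot A-A\dot Q).
\]
Elements of $H^{s+1}(\partial\D)$ multiply $H^t(\partial\D)$ for $|t|\le s+1$. Elements of $X^s$ multiply $X^{-t}$ for all $t\ge0$, since their coefficients are summable and multiplication by $w$ is a contraction on $X^{-t}$. Consequently,
\begin{equation}\label{low}
\dot A\mapsto\dot K,\ \dot Q,\ \dot\varphi\quad\text{extend to bounded maps }X_0^{-t}\to X^{1-t}\text{ for }1\le t\le s+2,
\end{equation}
and these maps depend smoothly on $(\lambda,A)$.

We call $A$ \emph{admissible} if $A\ne0$ on $\overline\D$, its primitive is injective on $\overline\D$, and $|a_2|\ne|a_0|$. This is an open condition. For admissible $A$ and $c\in\C$, set
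\[
S(c,\dot A)=\Re\frac{c+\dot\varphi}{w\varphi'}\quad\text{on }\partial\D .
\]
Up to the factor $|\varphi'|$, this is the normal velocity of the boundary under the variation $c+\dot\varphi$. For $1\le t\le s+2$, the operator $S:\C\times X_0^{-t}\to H^{1-t}(\partial\D)$ is bounded and depends smoothly on $(\lambda,A)$.

\begin{lemma}\label{liouville}
Let $A$ be close enough to a given compact set of admissible functions, and let $\lambda>0$ be small enough. Then $\varphi$ is an embedding of $\overline\D$, and the following hold.
\begin{enumerate}[(i)]
\item $U=-\frac12\log\rho$ is a positive solution of $-\Delta U=|\varphi'|^2f_1(U)$ with $U=0$ on $\partial\D$.
\item $S(\C\times X_0^s)$ is dense in $L^2(\partial\D;\R)$.
\item $\Delta+|\varphi'|^2f_1'(U)$ has trivial Dirichlet kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\varphi$ is an embedding because embeddings form an open set in $C^1$.

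(i) We have $\rho>0$ since $K(0)=-a_0\ne0$, and
\[
-\Delta U=\frac{2\lambda|wK'-K|^2}{(|w|^2+\lambda|K|^2)^2}=2\lambda|\varphi'|^2\rho^{-2}=|\varphi'|^2f_1(U).
\]
Positivity follows from the maximum principle.

(ii) Surjectivity is an open condition and $X_0^s$ is dense in $X_0^{-1}$. So it suffices to show that $S:\C\times X_0^{-1}\to L^2$ is onto when $\lambda=0$. In that case $\varphi'=A$, and $c+\dot\varphi$ is an arbitrary element of $X^0$ without $w^2$ term. Every real $L^2$ function equals $\Re Y$ for some $Y=\sum Y_lw^l\in X^0$. For $\gamma\in\C$, the function $\Xi=A(wY+\gamma-\bar\gamma w^2)$ satisfies $\Re(\Xi/(wA))=\Re Y$ on $\partial\D$. Its $w^2$ coefficient is $a_0(Y_1-\bar\gamma)+a_2\gamma$. This vanishes for a suitable $\gamma$, because $|a_2|\ne|a_0|$.

(iii) Let $\xi=(c+\dot\varphi)/\varphi'$, regarded as a vector field. Differentiating (i) and using conformal invariance, we see that $v=\dot U-\xi\cdot\nabla U$ solves $\Delta v+|\varphi'|^2f_1'(U)v=0$. Its boundary value is $-U_rS(c,\dot A)$. If $Z$ is in the Dirichlet kernel, Green's formula gives $\int_{\partial\D}Z_rU_rS(c,\dot A)=0$ for all $(c,\dot A)$. Since $U_r<0$, (ii) yields $Z_r=0$. Then $Z=0$ by unique continuation.
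\end{proof}

For a real polynomial $G$ with $G(1)=0$, define
\[
I_G(\lambda,A)=\int_\D G(\rho)|\varphi'|^2,\qquad G_l=\int_0^1G(x)x^l\,dx .
\]
The moments $G_l$ will play the role of the multipliers $M_k$.

\begin{lemma}\label{expansion}
The differential $D_AI_G$ is a smooth function of $(\lambda,A)$ with values in $(X_0^{-s-2})^*$. Moreover,
\begin{equation}\label{I0}
I_G(0,A)=\pi\sum_lG_l|a_l|^2 .
\end{equation}
If $A$ is a polynomial and $G_l=0$ whenever $a_l\ne0$, then, writing $KA=\sum b_pw^p$,
\begin{equation}\label{I1}
\partial_\lambda I_G(0,A)=-\pi G(0)|a_0|^2-\pi\sum_{p\ge1}p\,G_{p-1}|b_p|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
D_AI_G[\dot A]=2\Re\int_\D G(\rho)\overline{\varphi'}\,\dot\varphi'
+\int_\D G'(\rho)|\varphi'|^2\big(2\lambda e^{-\Re Q}\Re(\overline K\dot K)-\rho\Re\dot Q\big).
\]
If $F\in H^j(\D)$ and $V$ is the Dirichlet solution of $\Delta V=F$, then $\int_\D FB=\int_{\partial\D}V_rB$ for holomorphic $B$. Hence $B\mapsto\int_\D FB$ is bounded on $X^{-j-1/2}$. In the first integral above we may take $j=m+1$, because $G(\rho)\overline{\varphi'}\in H^{m+1}$ by (C). In the second we take $j=m$. The first assertion now follows from \eqref{low} with $t=s+2$.

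At $\lambda=0$ we have $\rho=|w|^2$ and $\varphi'=A$, which gives \eqref{I0}. With $x=|w|^2$,
\[
\partial_\lambda I_G(0,A)=\int_\D G'(x)|KA|^2-\int_\D\big(xG'(x)+2G(x)\big)\,T(|K|^2)\,|A|^2 .
\]
The circular mean of $T(|K|^2)w^j\bar w^l$ is a multiple of $x^{\max(j,l)}$, and $\int_0^1(xG'+2G)x^l\,dx=(1-l)G_l$. So the second integral vanishes. Integrating by parts in the first gives \eqref{I1}.
\end{proof}

By \eqref{I0}, a polynomial $A$ is critical at $\lambda=0$ as soon as the corresponding moments vanish. This leaves the arguments of its coefficients undetermined. We shall fix them by means of \eqref{I1}, after adding some small terms of high degree.

Let $\mathcal U$ be the set of nonconstant admissible $A$ whose primitive maps $\D$ onto a domain which, after a Euclidean isometry, is at $C^k$ distance less than $\varepsilon/2$ from $\Omega_*$. None of these domains is a disk, since a M\"obius map with vanishing second derivative at $0$ is affine. The set $\mathcal U$ is open in $X_0^s$ and invariant under
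\begin{equation}\label{sym}
A(w)\mapsto e^{i\alpha}A(e^{i\beta}w),\qquad A(w)\mapsto\overline{A(\bar w)}.
\end{equation}
It is also nonempty. Indeed, take a Riemann map $\varphi_*$ of $\Omega_*$ which sends $0$ to a maximum point of the conformal radius. Then $\varphi_*''(0)=0$, and a small change of the $w^2$ coefficient of $\varphi_*'$ gives an element of $\mathcal U$.

\begin{lemma}\label{phases}
There are a finite set $\Lambda\subset\{0,2,3,\dots\}$, numbers $c_l>0$ for $l\in\Lambda$, and a polynomial $G$ with $G(1)=0$ and $G'(1)\ne0$, such that $G_l=0$ if and only if $l\in\Lambda$, and such that all maximum points of $R=\partial_\lambda I_G(0,\cdot)$ on the torus
\[
\mathbb T=\Big\{\sum_{l\in\Lambda}c_le^{i\theta_l}w^l:\ \theta_l\in\R\Big\}
\]
lie in $\mathcal U$.
\end{lemma}

\begin{proof}
Write $z_{j,\delta}$ for the unit complex number with the same argument as $\kappa_{j+\delta}/\kappa_j$. Choose a polynomial $A^*\in\mathcal U$ of degree $N\ge5$ with $a_l^*\ne0$ for all $l\in\Lambda_0=\{0,2,3,\dots,N\}$, and with $z^*_{2,2}\ne\pm z^*_{3,2}$.

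Enumerate by $\iota=1,2,\dots$ the finitely many quadruples $(\delta,j,j',\pm)$ with $\delta\in\{1,2\}$, $j<j'$ and $j,j',j+\delta,j'+\delta\in\Lambda_0$. For the $\iota$-th quadruple, put $N_\iota=3^\iota N$ and add the two indices $N_\iota$ and $N_\iota+\delta$ to $\Lambda_0$. This defines $\Lambda$. Let $c_l=|a^*_l|$ for $l\in\Lambda_0$, and $c_l=\eta$ for the new indices. The orbit of $A^*$ under \eqref{sym} is compact. So we can fix $\eta>0$ small enough that $A\in\mathbb T$ lies in $\mathcal U$ whenever its part of degree at most $N$ lies in this orbit.

Consider the $\iota$-th quadruple and let $p=N_\iota+\delta+j$. Then $p-1\notin\Lambda$, since $j\ne1$ and $j+\delta\ne1$. If $p$ is a sum of two elements of $\Lambda$, the larger one exceeds $N_\iota/2$, so it is $N_\iota$ or $N_\iota+\delta$. Hence
\[
b_p=(p-2)\big(\kappa_{N_\iota}\kappa_{j+\delta}+\kappa_{N_\iota+\delta}\kappa_j\big),\qquad
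|b_p|^2=C_p+C_p'\Re\big(z_{j,\delta}\overline{z_{N_\iota,\delta}}\big),
\]
where $C_p$ and $C_p'>0$ are constant on $\mathbb T$. The same holds with $j'$ in place of $j$, and all the indices $p$ obtained in this way are distinct.

The functionals $G(1),G'(1),G_0,G_1,\dots$ are linearly independent on polynomials. We prescribe $G(1)=0$, $G'(1)=1$ and the moments $G_{p-1}$ for the above $p$, and we set all other moments of index at most $2\max\Lambda$ equal to zero. By \eqref{I1}, we can arrange that on $\mathbb T$
\[
R=\text{const}+\sum_\iota\big|z^*_{j,\delta}\pm z^*_{j',\delta}\big|\,
\Re\big((z_{j,\delta}\pm z_{j',\delta})\,\overline{z_{N_\iota,\delta}}\big).
\]
The numbers $z_{N_\iota,\delta}$ vary independently of each other and of the coefficients of degree at most $N$. Maximizing over them replaces the last factor by $|z_{j,\delta}\pm z_{j',\delta}|$. For unit numbers, $|z+z'|^2+|z-z'|^2=4$. So by the Cauchy--Schwarz inequality the two signs together contribute at most $4$, with equality if and only if
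\begin{equation}\label{gram}
\Re\big(z_{j,\delta}\overline{z_{j',\delta}}\big)=\Re\big(z^*_{j,\delta}\overline{z^*_{j',\delta}}\big).
\end{equation}
The coefficients of $A^*$ give equality for all $(\delta,j,j')$ at once. Thus \eqref{gram} holds for all $(\delta,j,j')$ at every maximum point.

For $\delta=1$, \eqref{gram} says that the plane vectors $z_{j,1}$ and $z^*_{j,1}$ have the same Gram matrix. The transformations \eqref{sym} preserve \eqref{gram}, so we may assume $z_{j,1}=z_{j,1}^*$ for $2\le j<N$. Then $z_{j,2}=z_{j,2}^*$ for $j=2,3$. These two vectors are independent over $\R$, so \eqref{gram} gives $z_{0,2}=z^*_{0,2}$. Hence the part of degree at most $N$ is a unimodular multiple of $A^*$, and the maximum point lies in $\mathcal U$.

It remains to make the moments outside $\Lambda$ nonzero. By partial fractions, there is a polynomial $\tilde G$ with moments
\[
\tilde G_l=\prod_{j\in\Lambda}(l-j)\Big/\prod_{j=1}^{|\Lambda|+2}(l+j),
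\]
and $\tilde G(1)=\lim_{l\to\infty} l\,\tilde G_l=0$. Replace $G$ by $G+\epsilon\tilde G$, with $\epsilon$ small and outside a countable set. Since $\mathcal U$ is open, the maximum points remain in $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We use the reduction method for perturbations of a nondegenerate critical manifold (see \cite{AB}), first in $\lambda$ and then in the size $\tau$ of $f_2-f_1$.

\emph{Step 1: reduction to the torus.} Take $\Lambda$, $c_l$ and $G$ from Lemma \ref{phases}. For $l\in\Lambda$ choose a polynomial $G^{(l)}$ with $G^{(l)}(1)=0$ and $G^{(l)}_j=\delta_{lj}$ for $j\in\Lambda$. For $\mu\in\R^\Lambda$ put
\[
G^\mu=G+\sum_{l\in\Lambda}\mu_lG^{(l)},\qquad
\cL(\lambda,A,\mu)=I_{G^\mu}(\lambda,A)-\pi\sum_{l\in\Lambda}\mu_lc_l^2 .
\]
Let $X_\perp^t$ be the subspace of $X_0^t$ in which the coefficients with index in $\Lambda$ vanish. Near $\mathbb T$ write
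\[
A=\sum_{l\in\Lambda}(c_l+t_l)e^{i\theta_l}w^l+B,\qquad B=\sum B_lw^l\in X_\perp^s,\qquad y=\big((t_l),\mu,B\big),
\]
and identify $\theta$ with a point of $\mathbb T$. By \eqref{I0},
\[
\cL|_{\lambda=0}=\pi\sum_{l\in\Lambda}\mu_l(2c_lt_l+t_l^2)+\pi\sum_{l\notin\Lambda}G_l^\mu|B_l|^2 .
\]
By Lemma \ref{expansion}, $D_y\cL$ is smooth with values in $\mathcal Y=\R^{2|\Lambda|}\times(X_\perp^{-s-2})^*$. It vanishes when $\lambda=0$ and $y=0$. There, its derivative in $y$ consists of an invertible block in $((t_l),\mu)$ and the multiplier $2\pi G_l$ in $B$. We have $G_l\ne0$ for $l\notin\Lambda$ and $G_l=-G'(1)l^{-2}+O(l^{-3})$. So this derivative is an isomorphism onto $\mathcal Y$.

As $\mathbb T$ is compact, the implicit function theorem gives a smooth solution $y(\lambda,\theta)=O(\lambda)$ of $D_y\cL=0$, at which $D_y^2\cL$ is invertible. Along this solution,
\[
\cL=\lambda R(\theta)+O(\lambda^2)\quad\text{uniformly on }\mathbb T .
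\]
Let $\mathcal N\subset\mathbb T$ be an open neighborhood of the maximum points of $R$ with $\overline{\mathcal N}\subset\mathcal U$. Let $\mathcal K$ be the compact set of pairs $(A,\mu)$ given by $(\theta,y(\lambda,\theta))$ for $\theta\in\overline{\mathcal N}$. We now fix $\lambda>0$ so small that the following hold.
\begin{itemize}
\item The maximum of the reduced function over $\overline{\mathcal N}$ is not attained on $\partial\mathcal N$.
\item Near $\mathcal K$, Lemma \ref{liouville} applies and $(G^\mu)'(1)\ne0$.
\item Near $\mathcal K$, the domain $\varphi(\D)$ is not a disk, and up to an isometry it is $\varepsilon$-close to $\Omega_*$.
\end{itemize}

\emph{Step 2: the second equation.} Put
\[
F_\tau(u)=\frac\lambda2(e^{4u}-1)+\tau G^\mu(e^{-2u}),
\]
so that $F_\tau(0)=0$ and $F_0'=f_1$. By Lemma \ref{liouville}(iii), for $(A,\mu)$ near $\mathcal K$ and small $\tau$ there is a solution $U^\tau\in H^{m+2}\cap H_0^1$ of
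\[
-\Delta U^\tau=|\varphi'|^2F_\tau'(U^\tau),\qquad U^0=U,
\]
which depends smoothly on $(\tau,A,\mu)$. Define
\[
\mathcal E_\tau=\int_\D\Big(|\varphi'|^2F_\tau(U^\tau)-\frac12|\nabla U^\tau|^2\Big),\qquad
\cL_\tau=\frac{\mathcal E_\tau-\mathcal E_0}{\tau}-\pi\sum_{l\in\Lambda}\mu_lc_l^2 .
\]
Since $U^\tau$ is a critical point of the energy, $\partial_\tau\mathcal E_\tau|_{\tau=0}=I_{G^\mu}$. So $\cL_\tau$ extends smoothly to $\tau=0$, with $\cL_0=\cL$.

Let $\Omega=\varphi(\D)$, $u=U^\tau\circ\varphi^{-1}$ and $\xi=(c+\dot\varphi)\circ\varphi^{-1}$, where $c\in\C$ is arbitrary. Using criticality again, and then the Rellich--Pohozaev identity for the conformal field $\xi$, we get
\[
D_A\mathcal E_\tau[\dot A]=\int_\Omega F_\tau(u)\operatorname{div}\xi
=\frac12\int_{\partial\Omega}|\nabla u|^2\,\xi\cdot\nu
=\frac12\int_{\partial\D}(U^\tau_r)^2S(c,\dot A).
\]
Therefore
\begin{equation}\label{hadamard}
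D_A\cL_\tau[\dot A]=\frac12\int_{\partial\D}\frac{(U_r^\tau)^2-(U_r^0)^2}{\tau}\,S(c,\dot A)\qquad\text{for every }c\in\C .
\end{equation}
The quotient in \eqref{hadamard} is a smooth function of $(\tau,A,\mu)$ with values in $H^{s+1}(\partial\D)$, also at $\tau=0$. The operator $S$ maps $\C\times X_0^{-s-2}$ to $H^{-s-1}(\partial\D)$. Hence $D_y\cL_\tau$ is smooth with values in $\mathcal Y$.

\emph{Step 3: conclusion.} By the implicit function theorem, $y(\lambda,\theta)$ continues to a smooth solution of $D_y\cL_\tau=0$ for $\theta\in\overline{\mathcal N}$ and small $\tau$. As $\tau\to0$, the reduced function converges uniformly to the one in Step 1. So for small $\tau\neq0$ it has a maximum point in $\mathcal N$. At this point the derivatives of $\cL_\tau$ in $y$ and in $\theta$ all vanish, and hence $D_A\cL_\tau=0$.

By \eqref{hadamard} and Lemma \ref{liouville}(ii), $(U_r^\tau)^2=(U_r^0)^2$ on $\partial\D$. Since $U^\tau$ is close to $U$ in $C^1$, it is positive in $\D$ and both normal derivatives are negative. Thus $u_1=U^0\circ\varphi^{-1}$ and $u_2=U^\tau\circ\varphi^{-1}$ are positive solutions in $\Omega$ with the same normal derivative. The second nonlinearity is
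\[
f_2(u)=f_1(u)+P(e^{-2u}),\qquad P(x)=-2\tau x\,(G^\mu)'(x),\qquad P(1)\ne0 .
\]
The function $P(e^{-2u})$ and its first two derivatives are $O(\tau)$ on $[0,\infty)$. So $f_2$ is positive, increasing and convex there for small $\tau$. Finally, $\partial\Omega$ is of class $C^{2,\alpha}$ and $f_1\not\equiv f_2$, so $\partial\Omega$ is analytic by Theorem \ref{unique}. An isometry moves $\Omega$ close to $\Omega_*$.
\end{proof}

\section{Further questions}

Theorem \ref{affine} does not respect the sign condition in the first result of \cite{Vo}, while Theorem \ref{quadratic} respects it but needs degree two. We cannot decide the remaining case.

\begin{question}
On a smooth convex planar domain other than a disk, does $\partial_\nu u$ determine an affine $f$ among solutions with $f(u)\ge0$?
\end{question}

Our results do not decide uniqueness on a given analytic domain, and Theorems \ref{unique} and \ref{dense} rely on conformal maps.

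\begin{question}
Does $\partial_\nu u$ determine a positive analytic $f$ on an ellipse which is not a disk?
\end{question}

\begin{question}
Do Theorems \ref{unique} and \ref{dense} have analogues for $n\ge3$, and for the toroidal Grad--Shafranov equation considered in \cite{BV2}?
\end{question}

\end{document}
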